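\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}

\newtheorem{observation}{Observation}
\newtheorem{myclaim}{Claim}

\def\eps{\varepsilon}
\def\reals{\mathbb{R}}
\def\cost{\mathrm{cost}}
\def\med{\mathrm{med}}
\def\at{\!:\!}
\def\St{\mathcal{S}_\gamma}
\def\Smet{\mathcal{S}^{\mathrm{met}}_\gamma}
\def\Slin{\mathcal{S}^{\mathrm{lin}}_\gamma}
\newcommand{\inward}{{\sc Inward}}
\newcommand{\rand}{{\sc Random}}

\begin{document}

\title{The Stability Threshold for Strategyproof Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study deterministic strategyproof mechanisms that place $k$ facilities on the real line for $n$ agents, when the instance is $\gamma$-perturbation stable. Fotakis and Patsilinakos obtained an approximation ratio of $(n-2)/2$ for $\gamma \geq 5$, and ruled out anonymous mechanisms with a bounded ratio for $\gamma < \sqrt{2}$ and $k \geq 3$. We prove that the threshold is $2+\sqrt{3}$. For every $\gamma \geq 2+\sqrt{3}$ and all $n > k \geq 2$, the best approximation ratio is exactly $\max\{1, \frac12\lceil\frac{n-k}{2}\rceil\}$. For every $\gamma < 2+\sqrt{3}$, every $k \geq 3$ and all large $n$, no deterministic strategyproof mechanism has a bounded ratio. The lower bounds do not assume anonymity. In particular, for large $n$, they remove the anonymity assumption from the impossibility theorem of Fotakis and Tzamos for unrestricted instances. If stability is required only against perturbations that keep the agents on a line, the impossibility holds for every $\gamma$. We also lower from $5$ to $2+\sqrt{3}$ the stability needed for a randomized $2$-approximation.
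\end{abstract}

\section{Introduction}
\label{s:intro}

In a \emph{$k$-Facility Location game}, each of $n$ agents declares a point on the real line, and a \emph{mechanism} responds by opening $k$ facilities. An agent pays the distance from her true location to the closest facility, and the sum of these distances is the \emph{social cost}. Money is not available. We want the mechanism to be \emph{strategyproof}, so that a false declaration never helps, and we measure its quality by its approximation ratio for the social cost.

The problem has been central to approximate mechanism design without money since the work of Procaccia and Tennenholtz \cite{PT09}. The median solves it for $k=1$. For $k=2$ and $n \geq 5$, the best deterministic ratio is $n-2$ \cite{FT14,PT09}. Lu, Sun, Wang and Zhu \cite{LSWZ10} asked whether any deterministic strategyproof mechanism has a bounded ratio for $k \geq 3$. Fotakis and Tzamos \cite{FT14} gave a negative answer for \emph{anonymous} mechanisms, which ignore the identities of the agents. The restriction is not innocent, since for $k=2$ there are non-anonymous mechanisms with a bounded ratio \cite{FT14,LSWZ10}. As far as we know, the question has remained open for general mechanisms.

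\smallskip\noindent{\bf\boldmath Perturbation Stability in $k$-Facility Location Games.}
An instance is \emph{$\gamma$-stable} if its optimal clustering survives every shrinking of the pairwise distances by factors of at most $\gamma$ \cite{ABS12,BL10}. Fotakis and Patsilinakos \cite{FP21} proposed to escape the impossibility by assuming that the true instance is stable. Their mechanisms test a necessary condition for stability, and open no facility if the declared instance fails the test. For $5$-stable instances, they gave a deterministic mechanism with ratio $(n-2)/2$ and a randomized one with ratio $2$. For $(2+\sqrt3)$-stable instances, they showed that the optimal solution is strategyproof if singleton clusters are forbidden in both the true and the declared instance. They also extended the impossibility for anonymous mechanisms to $\gamma < \sqrt2$. This left open what happens between $\sqrt2$ and $5$, and whether enough stability allows for a constant deterministic ratio.

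\smallskip\noindent{\bf Contributions and Techniques.}
We answer both questions. Let $\St \subseteq \Smet \subseteq \Slin$ be the classes of instances that are stable against all $\gamma$-perturbations, against the metric ones \cite{AMM17}, and against those that keep the agents on a line \cite{FP21} (see Definition~\ref{def:stable}). Let
\[ \gamma^* = 2+\sqrt3 \qquad\mbox{and}\qquad \rho^*(n,k) = \max\Big\{1,\ \frac12\Big\lceil\frac{n-k}{2}\Big\rceil\Big\}. \]

\begin{theorem}\label{thm:main}
Consider deterministic strategyproof mechanisms, anonymous or not.
\begin{enumerate}
\item[(a)] For $\gamma \geq \gamma^*$ and $n > k \geq 2$, the best approximation ratio on $\St$, and on $\Smet$, is exactly $\rho^*(n,k)$.
\item[(b)] For $1 \leq \gamma < \gamma^*$, there is an $n_0(\gamma)$ such that for all $k \geq 3$ and $n \geq k+n_0(\gamma)$, no mechanism has a finite approximation ratio on $\St$, or on any class that contains $\St$.
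\item[(c)] On $\Slin$, the conclusion of (b) holds for every $\gamma \geq 1$.
\end{enumerate}
\end{theorem}

Applying (b) to the class of all instances answers the question of \cite{LSWZ10}.

\begin{corollary}
There is a constant $n_0$ such that for all $k \geq 3$ and $n \geq k+n_0$, no deterministic strategyproof mechanism for $k$-Facility Location on the line has a finite approximation ratio.
\end{corollary}

Part (c) calls for a comment. The definition stated in \cite{FP21} is that of $\Slin$. The positive results there rely on a property called center proximity, which holds in $\Smet$ but can fail in $\Slin$ (Remark~\ref{rem:linear}). They should therefore be read as results on linearly stable instances with center proximity. Our mechanisms cover these instances too (Lemma~\ref{l:admissible}).

For the upper bound, we show in Section~\ref{s:stability} that a deviating agent can only change her cluster, or become a singleton and cause two clusters to merge. Our mechanism (Section~\ref{s:inward}) serves each cluster from the non-extreme agent whose rank is closest to a fixed central rank. Ranks are counted in a way that makes merges unprofitable. The idea of discouraging merges with a facility next to the end of a cluster comes from the {\sc AlmostRightmost} mechanism of \cite{FP21}. The same structural lemmas show that the \rand\ rule of \cite{FP21} is universally strategyproof for $\gamma \geq \gamma^*$ (Section~\ref{s:random}).

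For the lower bounds, we describe a mechanism on well-separated instances through its winning coalitions, which quickly gives the tight ratio (Section~\ref{s:tight}). The impossibility (Section~\ref{s:impossible}) has two parts. First, with three facilities, there are always two adjacent clusters in which small coalitions can hold both facilities at, say, the left ends. Second, this arrangement is manipulable below $\gamma^*$. The reason is that an agent at the right end of the first cluster may then be closer to the second cluster than to her own facility.

Our $n_0(\gamma)$ is large, whereas the impossibility results for anonymous mechanisms in \cite{FP21,FT14} need only $k+1$ agents. Below $\gamma^*$, we do not determine the best ratio for small $n$, for $k=2$, or for randomized mechanisms.

\subsection{Other Related Work}

On unrestricted instances, randomized mechanisms achieve ratio $n$ for every $k$ \cite{FT16}. For $k=2$, the ratio of $4$ in \cite{LSWZ10} was recently improved \cite{Jia26,MP26}. For $k=3$, Aziz, Mackenzie and Suzuki \cite{AMS26} and Jia \cite{Jia26} obtained ratios $8$ and $6$. Both mechanisms are manipulable for $k \geq 4$.

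In clustering, center proximity was derived from stability in \cite{ABS12}, and from metric stability in \cite{AMM17}. Ben-David and Reyzin \cite{BR14} identified $2+\sqrt3$ as the value at which it forces each point to be closer to all points of its own cluster than to any other point (see also \cite{ACMTW20}). Theorem~\ref{thm:main} shows that this geometric threshold is also the threshold for incentives.

\section{Notation, Definitions and Preliminaries}
\label{s:prelim}

\noindent\textbf{Instances.}
The set of agents is $N = \{1, \ldots, n\}$, with $n > k \geq 2$. An \emph{instance} is a vector $\vec{x} \in \reals^N$, not necessarily sorted. We write $(A \at s,\, B \at t,\, * \at u)$ for the instance with the agents of $A$ at $s$, those of $B$ at $t$, and everybody else at $u$. We let $d(s,t) = |s-t|$, and extend $d$ to sets by taking minima. For a set $S$ of agents, the \emph{hull} of $S$ is the smallest interval containing their locations, and the \emph{diameter} $D(S)$ is its length.

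\smallskip\noindent\textbf{Mechanisms.}
A deterministic mechanism $M$ on a class $\mathcal{D}$ of instances assigns $k$ facilities $M(\vec{x})$ to each $\vec{x} \in \mathcal{D}$. It has \emph{approximation ratio} $\rho$ if $\sum_i d(x_i, M(\vec{x}))$ is at most $\rho$ times the optimal social cost for all $\vec{x} \in \mathcal{D}$.

\smallskip\noindent\textbf{Strategyproofness.}
$M$ is \emph{strategyproof on $\mathcal{D}$} if $d(x_i, M(\vec{x})) \leq d(x_i, M(\vec{y}))$ whenever $\vec{x}, \vec{y} \in \mathcal{D}$ differ only in coordinate $i$. Our lower bounds use only this requirement. Our mechanisms satisfy the stronger one of \cite{FP21}. They run a polynomial-time test that all stable instances pass, and open no facility (at infinite cost to everyone) if it fails. No deviation at all from a stable instance is then profitable.

\smallskip\noindent\textbf{Clusterings.}
A \emph{clustering} is a partition of $N$ into $k$ nonempty clusters. Under a distance function $d'$ on $N$, a cluster $C$ costs $\min_{j \in C} \sum_{i \in C} d'(i,j)$, and a clustering costs the sum over its clusters. Under the distances $d(x_i,x_j)$, we write $\cost(C)$ for this cost, and call the location of any minimizer $j$ a \emph{median} of $C$. If $S$ lies weakly to the left of $T$, we let
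\[ \Gamma(S,T) = \cost(S \cup T) - \cost(S) - \cost(T), \qquad \mu(S,T) = \min\{|S|,|T|\}\, d(S,T), \]
and we treat both functions as symmetric. For any medians $c_S$ and $c_T$,
\begin{equation}\label{eq:gamma}
 \mu(S,T) \leq \Gamma(S,T) \leq \min\{|S|,|T|\}\, d(c_S,c_T).
\end{equation}
For the first inequality, note that serving $S$ from a point at distance $t$ from its hull costs at least $\cost(S) + t|S|$, and likewise for $T$. For the second, serve both sets from the median of the larger one.

\section{Perturbation Stability on the Line and the Effect of a Deviation}
\label{s:stability}

\begin{definition}\label{def:stable}
A \emph{$\gamma$-perturbation} of $\vec{x}$ is a symmetric function $d'$ with $d(x_i,x_j)/\gamma \leq d'(i,j) \leq d(x_i,x_j)$ for all $i,j$. It is \emph{metric} if it obeys the triangle inequality. It is \emph{linear} if it is the line metric obtained by dividing each gap between consecutive locations by a factor in $[1,\gamma]$. The instance belongs to $\St$ (resp. $\Smet$, $\Slin$) if one clustering is the unique optimum under all (resp. all metric, all linear) $\gamma$-perturbations.
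\end{definition}

In the rest of this section, $\gamma = \gamma^*$. For $c \neq c'$, let $I(c,c') = \{ t : d(t,c') > \gamma\, d(t,c) \}$. Thus $I(0,1) = (-\frac{1}{\gamma-1}, \frac{1}{\gamma+1})$. Its length $\frac{2\gamma}{\gamma^2-1}$ and its distance $\frac{\gamma-1}{\gamma+1}$ from $I(1,0)$ are both $1/\sqrt3$. So, for a finite set $S \subset I(c,c')$ and a point $t \in I(c',c)$,
\begin{equation}\label{eq:sep}
 D(S) < d(c,c')/\sqrt3 < d(t,S).
\end{equation}

We call a clustering \emph{admissible} if it has the following two properties, both checkable in polynomial time.
\begin{description}
\item[(A1)] \emph{Center proximity.} For distinct clusters $C, C'$ and any medians $c, c'$ of them, $c \neq c'$ and all agents of $C$ lie in $I(c,c')$.
\item[(A2)] For distinct clusters $P,Q,R$ with $Q,R$ consecutive, and any split of $P$ into nonempty left and right parts $P_1,P_2$, we have $\Gamma(Q,R) > \gamma\,\Gamma(P_1,P_2)$.
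\end{description}
By (A1) and \eqref{eq:sep}, the diameter of a cluster is smaller than its distance to any other cluster. We refer to this as \emph{separation}.

\begin{lemma}\label{l:admissible}
The optimal clustering of an instance in $\Smet$ satisfies (A1). If the optimal clustering of an instance in $\Slin$ satisfies (A1), it is admissible.
\end{lemma}

\begin{proof}
The first statement is \cite[Theorem~3.1]{AMM17}. We recall the argument, since we need it for every choice of medians. Suppose that an agent of $C$ at $p$ has $d(p,c') \leq \gamma r$, where $r = d(p,c)$. We may assume $|C| \geq 2$. Indeed, if $|C|=1$, then $c=c'$. Either we can exchange the roles of $C$ and $C'$, or both are singletons. In the latter case, merging them and splitting another cluster gives a second optimum.

Add to the line an edge of length $r$ between $p$ and $c'$, and let $d'$ be the shortest path distance. This is a metric $\gamma$-perturbation. A path $u, p, c', v$ has length at least $d(u,c)+d(c',v)$. By optimality, no agent is closer to another cluster's median than to her own. So this length is at least $d(u,v)$ if $u,v$ are both in $C$ or both in $C'$, and distances within these clusters do not change. Transferring the agent at $p$ to $C'$ now saves at least $r$ and costs at most $r$. This contradicts uniqueness.

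For (A2), divide by $\gamma$ all gaps in the hull of $Q \cup R$. Replacing $P,Q,R$ by $P_1,P_2,Q \cup R$ then changes the cost by $\Gamma(Q,R)/\gamma - \Gamma(P_1,P_2)$, which must be positive.
\qed\end{proof}

\begin{remark}\label{rem:linear}
Linear stability alone implies neither (A1) nor separation, whatever the stability factor $\gamma'$. Take $k=2$, one agent at $0$, and $w > 2\gamma'$ agents at each of $2$ and $3$. Under a linear $\gamma'$-perturbation, the centers $2$ and $3$ cost at most $2$, and any other pair costs at least $w/\gamma'$. So the instance is linearly $\gamma'$-stable. Yet its first cluster has diameter $2$ and lies at distance $1$ from the second.
\end{remark}

We need one consequence of admissibility. Let $P,Q,R$ be distinct clusters, with $P$ not between $Q$ and $R$, and let $P_1,P_2$ be as in (A2). Then
\begin{equation}\label{eq:mu}
 \mu(Q,R) > 2\mu(P_1,P_2).
\end{equation}
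To see this, let $|Q| \leq |R|$, and let $R'$ be the neighbor of $Q$ on the side of $R$. By \eqref{eq:gamma}, \eqref{eq:sep} and (A2), $\sqrt3\,\mu(Q,R) \geq \sqrt3\,\mu(Q,R') \geq \Gamma(Q,R') > \gamma\,\mu(P_1,P_2)$. Finally, $\gamma > 2\sqrt3$.

In the next two lemmas, $\vec{x}$ and $\vec{y}$ have admissible clusterings and differ only in the location of agent $i$. We let $a = x_i$ and $b = y_i$. We let $A$ be the cluster of $i$ in $\vec{x}$, assume $|A| \geq 2$, and write $A^- = A \setminus \{i\}$.

\begin{lemma}[No Splitting]\label{l:nosplit}
Let $\mathcal{P}$ and $\mathcal{P}'$ be the partitions of $N \setminus \{i\}$ induced by the clusterings of $\vec{x}$ and $\vec{y}$. Either $\mathcal{P}' = \mathcal{P}$, or $i$ is a singleton in $\vec{y}$ and $\mathcal{P}'$ results from merging two consecutive parts of $\mathcal{P}$.
\end{lemma}

\begin{proof}
Intersecting parts $P \in \mathcal{P}$ and $P' \in \mathcal{P}'$ are nested. Otherwise, take agents at $u$, $v$, $w$ from $P \setminus P'$, $P \cap P'$, $P' \setminus P$. Separation gives $d(u,v) < d(v,w)$ in $\vec{x}$ and the reverse inequality in $\vec{y}$.

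Suppose that neither partition refines the other. Then some $P \in \mathcal{P}$ contains consecutive parts $S_1,S_2$ of $\mathcal{P}'$, and some $P' \in \mathcal{P}'$, necessarily disjoint from $P$, contains consecutive parts $T_1,T_2$ of $\mathcal{P}$. Apply \eqref{eq:mu} in $\vec{x}$ to the clusters containing $T_1$ and $T_2$, and to the cluster containing $P$, split between $S_1$ and $S_2$. Agent $i$ belongs to at most one of these three clusters. If she is with $T_1$ or $T_2$, she at most doubles $\mu(T_1,T_2)$. If she is with $P$, we put her on the nearer side of the split, which at most halves the gap. In all cases, $\mu(T_1,T_2) > \mu(S_1,S_2)$. The same argument in $\vec{y}$ gives the opposite inequality, a contradiction.

Hence one partition refines the other. The lemma follows, because $\mathcal{P}$ has $k$ parts, while $\mathcal{P}'$ has $k-1$ parts if $i$ is a singleton in $\vec{y}$ and $k$ parts otherwise.
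\qed\end{proof}

So $A^-$ lies in a single cluster $A'$ of $\vec{y}$.

\begin{lemma}[Leaving a Cluster]\label{l:far}
If $i \notin A'$, then $d(a,b) > D(A)$.
\end{lemma}

\begin{proof}
If $a$ is in the hull of $A^-$, separation in $\vec{y}$ gives $d(a,b) > D(A') \geq D(A)$. So suppose it is not. Adding an extreme point to a set preserves one of its medians. Hence $A$ and $A^-$ have a common median $c$. Lemma~\ref{l:nosplit} leaves three cases.

\begin{description}
\item[Case 1:] \emph{$i$ joins another cluster $B$.} If $b$ is in the hull of $B$, we use separation in $\vec{x}$. Otherwise, $B$ and the cluster $B \cup \{i\}$ of $\vec{y}$ have a common median $c'$. Then (A1) gives $A \subset I(c,c')$ in $\vec{x}$ and $b \in I(c',c)$ in $\vec{y}$, and \eqref{eq:sep} applies.

\item[Case 2:] \emph{$i$ is a singleton and $A^-$ merges with a cluster $B$.} Let $c'$ be a median of $B$ and $\Delta = d(c,c')$. Adding the inequalities (A1) of $\vec{y}$ for the agents at $c$ and $c'$ gives $d(c,b) + d(c',b) > \gamma\Delta$. Hence $d(c,b) > \frac{\gamma-1}{2}\Delta$. In $\vec{x}$, (A1) gives $d(a,c) < \frac{\Delta}{\gamma-1}$. Since $\frac{\gamma-1}{2} - \frac{1}{\gamma-1} = 1$, we get $d(a,b) > \Delta > D(A)$.

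\item[Case 3:] \emph{$i$ is a singleton and two other clusters $Q,R$ merge.} If a cluster of $\vec{y}$ lies between $b$ and $A^-$, we use separation in $\vec{x}$. Otherwise, we apply (A2) twice. In $\vec{y}$, merging $\{i\}$ with $A^-$ costs at most $d(b,c)$. In $\vec{x}$, splitting $i$ from $A^-$ saves $d(a,c)$. Hence $d(b,c) > \gamma\,\Gamma(Q,R) > \gamma^2 d(a,c)$. As $\gamma^2-1 > \gamma$, we get $a \in I(c,b)$. Also $A^- \subset I(c,b)$, by (A1) in $\vec{y}$. Now \eqref{eq:sep} applies with $c' = t = b$. \qed
\end{description}
\end{proof}

\section{A Deterministic Mechanism for $(2+\sqrt3)$-Stable Instances}
\label{s:inward}

There are $n-k$ pairs of consecutive agents that share a cluster. \inward\ (Mechanism~\ref{alg:inward}) pushes each facility toward the middle of this sequence of pairs, but stops it one agent short of the end of its cluster. We write $\med$ for the median of three numbers.

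\begin{algorithm}[t]
\DontPrintSemicolon
\LinesNumbered
\KwIn{An instance $\vec{x}$.}
Compute an optimal clustering $C_1, \ldots, C_k$, indexed from left to right.\;
If it is not admissible, open no facility and stop.\;
$\tau \leftarrow \lfloor (n-k)/2 \rfloor$\;
\For{$j = 1, \ldots, k$}{
 Let $z_0 \leq \cdots \leq z_m$ be the locations in $C_j$, and let $s = \sum_{j' < j} (|C_{j'}|-1)$.\;
 Let $\ell = 0$ if $m \leq 1$, and $\ell = \med(1,\ \tau-s,\ m-1)$ otherwise.\;
 Open a facility at $z_\ell$.\;
}
\caption{\inward}
\label{alg:inward}
\end{algorithm}

\begin{theorem}\label{thm:inward}
For every $\gamma \geq \gamma^*$, \inward\ is strategyproof and $\rho^*(n,k)$-approximate on $\Smet$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:admissible}, the true instance $\vec{x}$ passes the test. Clusters with $m \leq 1$ are served optimally. For $m \geq 2$, consider the gap between $z_{r-1}$ and $z_r$. The optimum pays for it $\min\{r, m+1-r\}$ times. \inward\ pays for it $r$ times if $r \leq \ell$, and $m+1-r$ times otherwise. So the ratio on the cluster is at most
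\[ \max\Big\{1,\ \frac{\ell}{m-\ell+1},\ \frac{m-\ell}{\ell+1}\Big\}. \]
Both denominators are at least $2$. Moreover, $\ell \leq \max\{1,\tau\}$ and $m-\ell \leq \max\{1, m+s-\tau\}$, where $m+s \leq n-k$. The approximation ratio follows.

For strategyproofness, let agent $i$ deviate so that the resulting instance $\vec{y}$ passes the test. An agent in a singleton cluster has cost $0$, so we may use the notation of Lemmas~\ref{l:nosplit} and~\ref{l:far}. Her truthful cost is at most $D(A)$. By separation, a facility at an agent outside $A$ cannot help her. If $i \in A'$, the two clusterings are the same partition. The facility of $A$ is then a fixed order statistic of the declarations in $A$, which she cannot move toward $a$.

Let $i \notin A'$. By Lemma~\ref{l:far}, a facility at $b$ cannot help her either. So assume that the facility of $A'$ is at an agent of $A^-$. Let $m$, $s$, $\ell$ and $z_0, \ldots, z_m$ refer to $A$ in $\vec{x}$. Let $z'_0 \leq \cdots \leq z'_{m-1}$ be the locations of $A^-$, and let the new facility be $z'_{\ell'}$. We claim that $\ell' \in \{\ell-1,\ell\}$. This is automatic for $m \leq 2$. For $m \geq 3$, there are three cases.
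\begin{description}
\item[Case 1:] $A' = A^-$. The new value of $s$ is some $s' \in \{s,s+1\}$. So $\ell' = \med(1, \tau-s', m-2)$ lies between $\ell-1$ and $\ell$.
\item[Case 2:] $A^-$ merges with $r$ agents on its right. Then $\ell' = \med(1, \tau-s, m+r-2)$. Since $\ell' \leq m-1$, this equals $\ell$.
\item[Case 3:] $A^-$ merges with $r$ agents on its left. The new value of $s$ is $s-r+1$, and the indices shift by $r$. So $\ell' = \med(1-r, \tau-s-1, m-2)$. Since $\ell' \geq 0$, this equals $\ell-1$.
\end{description}
If $a > z_\ell$, then $z'_{\ell-1} \leq z'_\ell = z_\ell$. If $a < z_\ell$, then $z'_\ell \geq z'_{\ell-1} = z_\ell$. (We ignore indices out of range.) Thus the facility does not come closer to $a$.
\qed\end{proof}

\section{The Approximation Ratio is Best Possible}
\label{s:tight}

In this section and the next, \emph{stable} refers to one of the classes $\St$ and $\Slin$. We let $M$ be a deterministic mechanism that is strategyproof on this class and has a finite ratio $\rho$. We set $L = 100\gamma\rho n^2$.

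\subsection{Moves, Environments and Winning Coalitions}

The tools below adapt to stable instances the partial group strategyproofness of \cite{LSWZ10}, the well-separated instances of \cite{FT14}, and the theory of single-facility rules \cite{BJ83,Mou80}. We prove them in the form we need.

\begin{observation}\label{obs:stable}
If any two clusters of a clustering are at distance at least $\delta$, and the clustering costs less than $\delta/\gamma$, the instance is stable.
\end{observation}

Indeed, any other clustering puts together agents of two such clusters, and costs at least $\delta/\gamma$ under every perturbation.

\smallskip\noindent{\bf Well-Separated Instances.}
We call $k$ intervals \emph{well-separated} if, for some $\delta$, they are at distance at least $\delta$ from each other and are shorter than $\delta/L$. An instance is well-separated if it has a clustering whose hulls are. Such an instance is stable, and the social cost of $M$ on it is below $\delta/10$. So each interval has exactly one facility within distance $\delta/10$, and this facility serves all its points.

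\smallskip\noindent{\bf Moves.}
A \emph{move} takes a group of agents from a common location $s$ to a common location $s'$, one agent at a time. It is \emph{legal} if all instances along the way, including the first and the last, are stable.

\begin{lemma}\label{l:moves}
Let a legal move from $s$ to $s'$ turn $\vec{x}$ into $\vec{x}'$.
\begin{enumerate}
\item[(a)] $d(s,M(\vec{x})) \leq d(s,M(\vec{x}'))$ and $d(s',M(\vec{x}')) \leq d(s',M(\vec{x}))$.
\item[(b)] If $s' \in M(\vec{x})$, then $s' \in M(\vec{x}')$.
\item[(c)] If $q \in M(\vec{x})$ is a facility nearest to $s$, and $s'$ is between $s$ and $q$, then $q$ is a facility of $M(\vec{x}')$ nearest to $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply strategyproofness to each step, in both directions. Part (b) follows. For (c), part (a) shows that the facility nearest to $s'$ is within $d(s',q)$ of $s'$ and at least $d(s,q)$ away from $s$. If $s' \neq s$, the only such point is $q$.
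\qed\end{proof}

In (b) we say that the group \emph{jumps} to the facility, and in (c) that it \emph{approaches} the facility. A group can \emph{slide} in an interval if, for some $\eps_0 > 0$, all its moves of length at most $\eps_0$ in the interval are legal. Part (c) extends to slides by repetition.

\begin{lemma}\label{l:hole}
Suppose that a group can slide in $[s,s']$, and that its cost is positive at $s$ and zero at $s'$. Then there is a $q \in (s,s']$ that is a facility whenever the group is at $q-\eps$, for all small $\eps > 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:moves}(a), the cost is a $1$-Lipschitz function of the group's location. Let $q$ be its first zero. When the group is at $q-\eps$, it has a facility $f \in [q-2\eps,q]$. Jumping to $f$ shows that $f$ is a zero, so $f=q$.
\qed\end{proof}

\noindent{\bf Environments.}
An \emph{environment} $E$ fixes the locations of some agents. The others are \emph{free}, and we denote their set by $P$. An interval $I$ is \emph{local} for $E$ if $E$ consists of $k-1$ nonempty groups whose hulls, together with $I$, are well-separated. For $\vec{x} \in I^P$, we then let $g(\vec{x})$ be the facility of $M(E,\vec{x})$ that serves $I$. All moves inside $I$ are legal. We call $g$ \emph{unanimous} if $g(P \at t) = t$ for all $t \in I$.

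\begin{lemma}\label{l:single}
Let $g$ be unanimous on a local interval $I$, and let $\vec{x},\vec{y} \in I^P$. Then $\min \vec{x} \leq g(\vec{x}) \leq \max \vec{x}$. Moreover, for $A = \{ i : x_i \leq g(\vec{x}) \}$,
\[ g(\vec{y}) \leq \max\big\{ g(\vec{x}),\ \max\nolimits_{i \in A} y_i \big\}. \]
\end{lemma}

\begin{proof}
If $g(\vec{x}) > \max\vec{x}$, all agents can approach it as far as $\max\vec{x}$, contradicting unanimity. The other side is symmetric.

Let $q = g(\vec{x})$, and suppose that $q' = g(\vec{y})$ violates the second statement. Then $q' > q$ and $\emptyset \neq A \neq P$. Write $g(s,t)$ for $g(A \at s,\, * \at t)$. Starting from $\vec{x}$, let $A$ jump to $q$ and the others approach it. This gives $g(q,q+\eps) = q$ for small $\eps$. Suppose that $g(q,q') = t > q$. A jump gives $g(q,t) = t$. By Lemma~\ref{l:hole}, some profile then has its facility to the right of all free agents, which is impossible. So $g(q,q') = q$.

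Starting from $\vec{y}$, let $P \setminus A$ jump to $q'$ and $A$ approach it. This gives $g(q'-\eps,q') = q'$. The mirror argument yields $g(q,q') = q'$, a contradiction.
\qed\end{proof}

\noindent{\bf Winning Coalitions.}
In a \emph{point environment}, the fixed agents occupy exactly $k-1$ points. Then $g$ is unanimous on every local interval, since the optimal cost of $(E, P \at t)$ is $0$. Let $q$ be a point not occupied by $E$. We say that $A \subseteq P$ \emph{wins left at $q$} if $q \in M(E,\, A \at q,\, * \at q+\eps)$ for all small $\eps > 0$. \emph{Winning right} is the mirror notion. In any environment, $A$ \emph{blocks at $q$} if $q \notin M(E,\, A \at q-\eps,\, * \at q)$ for all small $\eps > 0$.

\begin{corollary}\label{c:winning}
In a point environment, the following statements and their mirror images hold.
\begin{description}
\item[(W1)] If $I$ is local, $\vec{x} \in I^P$ and $q \in I$, then $g(\vec{x}) \leq q$ if and only if $\{ i : x_i \leq q \}$ wins left at $q$.
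\item[(W2)] If $A$ wins left at $q$, so does every superset of $A$. Moreover, $A$ wins left and blocks at every $q' > q$ such that $E$ has no agent in $[q,q']$.
\item[(W3)] If $A$ does not win left at $q$, then $P \setminus A$ wins right at $q$.
\end{description}
\end{corollary}

\begin{proof}
For (W1), apply Lemma~\ref{l:single} to $\vec{x}$ and $(\{i : x_i \leq q\} \at q,\, * \at q+\eps)$, in both orders. The lemma also gives (W2) within a local interval, and finitely many overlapping local intervals cover $[q,q']$. In (W3), we have $g(A \at q,\, * \at q+\eps) = q' > q$. So $P \setminus A$ wins right at $q'$, and hence at $q$.
\qed\end{proof}

\subsection{The Proof of the Lower Bound}

\begin{theorem}\label{thm:tight}
For every $\gamma \geq 1$ and $n > k \geq 2$, a deterministic strategyproof mechanism on $\St$ has approximation ratio at least $\rho^*(n,k)$.
\end{theorem}

\begin{proof}
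Take a point environment of $k-1$ single agents and a further point $q$. Order the $n-k+1$ free agents arbitrarily. Let $X \cup \{j\}$, with last element $j$, be the shortest prefix that wins left at $q$, and let $Y$ be the remaining free agents. By (W3), $Y \cup \{j\}$ wins right at $q$. By symmetry, assume $|X| \geq \lceil (n-k)/2 \rceil$.

For $0 < \eps \ll \delta$ and small $\delta$, (W1) shows that the profile $(X \at q-\eps,\, j \at q,\, Y \at q+\delta)$ has a facility at $q$. If $Y$ is empty, the ratio is at least $|X|$. Otherwise, let one agent of the environment jump to $q$. The new instance is well-separated, with $Y$ as a cluster of its own. So $X$ is served from $q$, at a cost of $|X|\eps$, while the optimal cost is at most $2\eps$.
\qed\end{proof}

Theorems~\ref{thm:inward} and~\ref{thm:tight} prove Theorem~\ref{thm:main}(a).

\section{Stability Below $2+\sqrt3$ and Inapproximability by Deterministic Mechanisms}
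\label{s:impossible}

We now prove Theorem~\ref{thm:main}(b) and (c). The class of stable instances is either $\St$ with $\gamma < \gamma^*$, or $\Slin$ with any $\gamma$.

It suffices to reach a contradiction for $k=3$, using only instances in $[0,1]$. For larger $k$, place $k-3$ agents at $L, 2L, \ldots, (k-3)L$. They are singletons in the optimum of every perturbation, so adding them preserves stability. The social cost of $M$ is at most $\rho n$. Hence each of them has her own facility, which serves nobody in $[0,1]$. The other three facilities form a strategyproof $\rho$-approximate mechanism for the other agents. From now on, $k=3$. Stability is invariant under affine maps of the line, so we may change coordinates freely.

\subsection{Two Small Coalitions Cannot Pull in the Same Direction}

The next lemma is the only place where the assumption on $\gamma$ is used. Its proof is in Appendix~\ref{app:core}.

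\begin{lemma}\label{l:core}
There is a nondecreasing function $F(m) \geq 4m$, depending only on $\gamma$ and the class of instances, for which the following situation is impossible. A nonempty environment $E$ has diameter at most $L^{-3}$, lies at distance at least $L^3$ from $[0,L]$, and leaves at least $F(m)$ agents free. Two disjoint nonempty sets $W$ and $U$, each of at most $m$ free agents, satisfy:
\begin{description}
\item[(H1)] Every stable instance that extends $(E,\, W \at 0)$ by locations in $[0,L]$ has a facility at $0$.
\item[(H2)] In the environment $(E,\, W \at 0)$, the set $U$ blocks at every $q \in [1/L, L]$.
\end{description}
\end{lemma}

\begin{corollary}\label{c:anchor}
Let $A$ win left at $w$ in a point environment $(T \at t,\, V \at v)$. Suppose that $|A \cup V| \leq m$ and $n-|T| \geq F(m)$. Then, for all $q > w$ close enough to $w$, no set of at most $m$ agents wins left at $q$ in the environment $(T \at t,\, A \cup V \at w)$.
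\end{corollary}

\begin{proof}
Take $w$ as the origin. Choose the unit so small that $[0,L]$ is local for $(T \at t,\, V \at v)$ and at distance at least $L^3$ from $t$. Let $E = (T \at t)$ and $W = A \cup V$. Given an instance as in (H1), put $V$ back at $v$. By (W1) and (W2), there is then a facility at $0$. It remains there when $V$ jumps to $0$, so (H1) holds. By (W2), a set of at most $m$ agents winning left at some $q \in (0,1/L)$ would satisfy (H2).
\qed\end{proof}

\subsection{The Proof of the Impossibility Result}

Let $m = F(3)+1$ and $n \geq F(2m+1)+2m+1$. We call a set \emph{small} if it has at most $m$ agents. In four steps, we construct the situation that Lemma~\ref{l:core} excludes.

\smallskip\noindent\textbf{Step 1: Eliminating small coalitions that win left.}
We find a nonempty set $Z$ of at most $2m+1$ agents and an interval $[z,z'] \subseteq [0,1]$ with the following property.
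\begin{quote}
For every nonempty small set $V$ disjoint from $Z$ and every $t \in (z,z']$, no small set wins left at $q$ in $(Z \at z,\, V \at t)$, provided that $q > z$ is close enough to $z$.
\end{quote}
First try $Z_0 = \{1\}$ and the interval $[0,1]$. If this fails, a small set $A$ wins left at some $z \in (0,t_0)$ in an environment $(Z_0 \at 0,\, V_0 \at t_0)$ with $V_0$ small. Let $[z,z']$ be local for this environment, and let $Z = A \cup Z_0 \cup V_0$. Given $V$ and $t$, (W1) shows that
\[ (Z_0 \at 0,\ V_0 \at t_0,\ A \at z,\ V \at t,\ * \at z+\eps) \]
has a facility at $z$. Let $Z_0$ jump to $z$. The result is well-separated for small $\eps$. So $A \cup Z_0$ wins left at $z$ in $(V \at t,\, V_0 \at t_0)$. Corollary~\ref{c:anchor}, with $2m+1$ in place of $m$, gives the property.

We rescale so that $[z,z'] = [0,1]$. For an agent $v \notin Z$, let $E_v = (Z \at 0,\, v \at 1)$. Fix $q \in (0,L^{-7})$ such that no small set wins left at $q$ in any $E_v$. A \emph{right set} is a small set $B \cup \{v\}$ such that $B$ wins right at $q$ in $E_v$.

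\smallskip\noindent\textbf{Step 2: Any two right sets intersect.}
Suppose that $R_1 = B_1 \cup \{v_1\}$ and $R_2 = B_2 \cup \{v_2\}$ are disjoint right sets. Consider the environment $E' = (Z \at 0,\, R_1 \at q)$ and a free agent $u \notin R_2$. There are points $0 < q^- < q^+ < q$ such that, in $E'$, the set $\{u\}$ does not win left at $q^-$, and $R_2$ does not win right at $q^+$. The first point comes from Step~1, and the second from the mirror image of Corollary~\ref{c:anchor}, applied to $B_1$ in $E_{v_1}$.

Let $p$ be the supremum of the points in $[q^-,q^+]$ at which $\{u\}$ does not win left. For $0 < \eps \ll \delta$ and small $\delta$, let $g$ be the facility that serves the free agents of
\[ (E',\ u \at p-\delta,\ R_2 \at p+\eps,\ * \at p). \]
If $g < p$, then $\{u\}$ wins left on all of $[g,q)$, contrary to the choice of $p$. So $g \geq p$. If $p < q^+$, then $\{u\}$ wins left at all points slightly to the right of $p$. If $p = q^+$, the complement of $R_2$ wins left at $p$, by (W3). Either way, (W1) and (W2) give $g \leq p$. Thus $g=p$.

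Let $R_1$ jump to $p$. We get a facility at $p$ in the well-separated instance
\[ \vec{y} = (Z \at 0,\ u \at p-\delta,\ R_2 \at p+\eps,\ * \at p). \]
On the other hand, $B_2$ wins right at $p+\eps < q$ in $E_{v_2}$. So $(E_{v_2},\, u \at p-\delta,\, B_2 \at p+\eps,\, * \at p)$ has a facility at $p+\eps$. When $v_2$ jumps there, we obtain $\vec{y}$ again. Hence one cluster of $\vec{y}$ receives two facilities, a contradiction.

\smallskip\noindent\textbf{Step 3: Two disjoint pivotal pairs.}
Let $R$ be a right set, or the empty set if there is none. Step~2 and (W3) imply:
\begin{quote}
$(\ast)$ If $B \cup \{v\}$ consists of $m$ agents outside $Z \cup R$, with $v \notin B$, then the free agents outside $B$ win left at $q$ in $E_v$.
\end{quote}
Among all pairs $(v_1,A)$ such that $A \supseteq R$ wins left at $q$ in $E_{v_1}$, take one with $|A|$ minimum. By $(\ast)$, such pairs exist, and at least $m$ agents are outside $Z \cup A$. As $A$ is not small, we can pick $j_1 \in A \setminus R$. Let $X_1 = A \setminus \{j_1\}$ and $J_1 = \{j_1,v_1\}$. Then $X_1$ is nonempty and, by minimality, does not win left at $q$ in any $E_v$ with $v \notin X_1$.

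Choose a set $B \supseteq J_1$ of $m-1$ agents and an agent $v_2 \notin B$, all outside $Z \cup X_1$. In $E_{v_2}$, add the free agents outside $B$ to $X_1$ one at a time. By $(\ast)$, we reach a set $X_2 \supseteq X_1$ that does not win left at $q$, and an agent $j_2$ such that $X_2 \cup \{j_2\}$ does. Let $J_2 = \{j_2,v_2\}$. The sets $X_2$, $J_2$ and $B$ are pairwise disjoint.

Fix a small $\delta > 0$ and let $s \in \{1,2\}$. By (W1) and (W3), the instance $(E_{v_s},\, X_s \at q-\delta,\, j_s \at q,\, * \at q+\eps)$ has a facility at $q$. Let $v_s$ jump to $q$, with $\eps \ll \delta$. This shows that $J_s$ wins left at $q$ in $(Z \at 0,\, X_s \at q-\delta)$. By (W2), it blocks at every $r > q$ in this environment.

\smallskip\noindent\textbf{Step 4: Merging the environment.}
Let $E = (Z \at 0,\, X_2 \at q-\delta)$. Its diameter is below $L^{-7}$, so it can also act as a single cluster. We claim:
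\begin{quote}
$(\ast\ast)$ Let $S$ be a nonempty set disjoint from $Z \cup X_2 \cup J_s$, and let $t,r \in [1/2,1]$ with $d(t,r) \geq L^{-5}$. Then $J_s$ blocks at $r$ in $(E,\, S \at t)$.
\end{quote}
Indeed, suppose that $(E,\, S \at t,\, J_s \at r-\eps,\, * \at r)$ has a facility at $r$. Let $X_2 \setminus X_s$, and then $S$, jump to $r$. For small $\eps$, all instances along the way are well-separated. (When the last agent of $S$ leaves $t$, the sets $Z$ and $X_s$ become two clusters.) The final instance contradicts Step~3.

Now take the point $1/2$ as the origin and $L^{-4}$ as the unit. Let $e$ be the new coordinate of the point $1$. Then $E$ meets the requirements of Lemma~\ref{l:core}, and leaves at least $|B| = F(3)$ agents free. Pick $i \in B \setminus J_1$, and let $W = J_2 \cup \{i\}$ and $U = J_1$. Condition (H2) is $(\ast\ast)$ with $S = W$.

For (H1), consider the environment $(E,\, i \at e)$, for which $[0,3L]$ is local. By $(\ast\ast)$, $J_2$ blocks throughout this interval. We first show that $g$ is unanimous on $[0,L]$. When all free agents are at $2L$, they have a facility within distance $\rho n L^{-3} < 1$, and they can jump to it. So, if unanimity fails in $[0,L]$, Lemma~\ref{l:hole} gives a point $r$ that is a facility when all free agents are at $r-\eps$. Letting those outside $J_2$ jump to $r$ contradicts blocking.

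Next, put $J_2$ at $0$ and the other free agents anywhere in $[0,L]$. By Lemma~\ref{l:single}, $g \geq 0$. If $g > 0$, let $J_2$ approach $g$ and the others jump to it, again contradicting blocking. So there is a facility at $0$. It remains there when $i$ jumps to $0$, provided the result is stable. This is (H1), which contradicts Lemma~\ref{l:core} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{A Randomized Mechanism for $(2+\sqrt3)$-Stable Instances}
\label{s:random}

The \rand\ mechanism of \cite{FP21} opens a facility at a uniformly random agent of each optimal cluster. We replace its test by admissibility. We implement it by drawing a uniformly random order of $N$ and selecting the first agent of each cluster.

\begin{theorem}\label{thm:random}
For every $\gamma \geq \gamma^*$, this version of \rand\ is strategyproof on $\Smet$ for each fixed order. Its expected social cost is at most $2-\frac{2}{n-k+1}$ times the optimum.
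\end{theorem}

\begin{proof}
Fix the order, and use the notation of Lemmas~\ref{l:nosplit} and~\ref{l:far}. If $i$ is first in $A$, her cost is $0$. Otherwise, let $j$ be first in $A$. After the deviation, $A^-$ lies in one cluster, so no agent of $A^-$ other than $j$ is selected. Agent $i$ is selected only if $i \notin A'$, and then $d(a,b) > D(A)$. All agents outside $A$ are farther than $D(A)$ from $a$. So $i$ does not gain.

In a cluster of $m \leq n-k+1$ agents, a gap with $r$ agents on its left is paid for $2r(m-r)/m \leq (2-2/m)\min\{r,m-r\}$ times in expectation. This gives the ratio.
\qed\end{proof}

\appendix

\section{The Proof of Lemma~\ref{l:core}}
\label{app:core}

We build a wide cluster with $W$ at its left end, and a second cluster to its right. The coalition $U$ can pull the second facility to a point that is attractive from inside the first cluster. We then enlarge the instance gradually, and show that the leftmost point to which $U$ can pull this facility never moves to the right. In the end, this point lies deep inside the first cluster, which leads to a contradiction with (H2).

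Every instance below extends $(E,\, W \at 0)$ by locations in $[0,L]$. By (H1), it has a facility at $0$. It has another within distance $\rho n L < L^3/2$ of $E$, which serves no point of $[0,L]$. We denote the third facility by $g$. Jumps between well-separated instances turn (H2) into the following statement.
\begin{quote}
$(\dagger)$ Let $q \in [1/L,L]$ and let $\eps > 0$ be small. If $U$ is at $q-\eps$ and every other free agent is at $0$, $q-\eps$ or $q$, then $q$ is not a facility.
\end{quote}

\subsection{A Family of Stable Instances}

For $\St$, fix $\kappa \in (\gamma,\gamma^*)$ and let $\alpha = 1/(\kappa+1)$. For $\Slin$, let $\kappa = 3/2$ and $\alpha = 1/(\gamma+2)$. In both cases, $1 < \kappa < 4$ and $\alpha < 1/(\gamma+1)$. Define
\[ \bar{a} = \frac1\kappa + \alpha\Big(1-\frac1\kappa\Big), \qquad b = 1 - \alpha\Big(1-\frac1\kappa\Big) \in \Big(\frac12, 1\Big). \]
The key inequality is $2\bar{a} > b$. Indeed, $\kappa(2\bar{a}-b) = 2-\kappa+3\alpha(\kappa-1)$. This is clearly positive for $\kappa = 3/2$. For $\St$, it equals $(4\kappa-\kappa^2-1)/(\kappa+1)$, which is positive because $1 < \kappa < 2+\sqrt3$.

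Let $\eta \leq 1/2$ be the reciprocal of an integer. We take it so small that $a = \bar{a}-\eta$ satisfies $2a > b$, and that Claim~\ref{cl:stable} holds. It depends only on $\gamma$ and the class.

\begin{myclaim}\label{cl:stable}
Let $h \geq 0$, $\max\{1,\kappa h\} \leq c \leq L$ and $w \geq 1/\eta$. Suppose that the free agents form a set $C_1$ in $[0,\, h+\alpha(c-h)]$ and a set $C_2$ within distance $\alpha(c-h)$ of $c$. Suppose also that each of $h$ and $c$ holds at least $w$ agents, and that
\[ \sum_{i \in C_1} d(x_i,h) + \sum_{i \in C_2} d(x_i,c) \leq 5\eta w c. \]
Then the instance is stable.
\end{myclaim}

\begin{proof}
The clustering $(E,C_1,C_2)$ costs at most $6\eta wc$. Let $\zeta = 6\gamma\eta$. Under any perturbation, an optimal clustering therefore has a center in $E$, a center within $\zeta c$ of $h$, and a center within $\zeta c$ of $c$. For small $\eta$ these are distinct, since $c-h \geq (1-1/\kappa)c$. We check that every agent strictly prefers the intended center. This is clear for the agents of $E$, and no free agent uses the center in $E$.

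An agent within $\alpha(c-h)$ of $h$ or of $c$ prefers the intended center if
\[ (1-\alpha)(c-h) - \zeta c > \gamma\big(\alpha(c-h) + \zeta c\big). \]
This holds for small $\eta$, because $\alpha(\gamma+1) < 1$. Any other agent is at a point $y \geq 0$ to the left of both centers, once $\zeta < \alpha(1-1/\kappa)$. Under a linear perturbation, she prefers the left center. For $\St$, she prefers it if $c-y-\zeta c > \gamma(h-y+\zeta c)$. This holds for small $\eta$, because $c-\gamma h \geq (1-\gamma/\kappa)c$.
\qed\end{proof}

Let $K = \lceil 3\gamma m/\eta \rceil + 2$, $T = K/\eta$ and $F(m) = 5m/\eta^{T+1}$. Note that $8 \leq K \leq n$. Partition the free agents outside $U$ into sets $H_0, \ldots, H_T$ and $G$, with $W \subseteq H_0$ and $|H_s| = m/\eta^{s+1}$. Then
\begin{equation}\label{eq:light}
 |U| + |H_0| + \cdots + |H_{s-1}| \leq 2\eta|H_s| \quad\mbox{for all $s$}, \qquad |G| \geq 2|H_T|.
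\end{equation}
Let $G_s = G \cup H_{s+1} \cup \cdots \cup H_T$, and consider the instances
\[ \vec{x}(s,c,u) = (E,\ H_0 \at 0,\ H_1 \at \eta,\ \ldots,\ H_s \at s\eta,\ G_s \at c,\ U \at u). \]
We denote their third facility by $g(s,c,u)$. With $h = s\eta$, we call $(s,c)$ \emph{feasible} if $\max\{1,\kappa h\} \leq c \leq L$. We call $u$ \emph{safe} for $(s,c)$ if $u \in [0,\, h+\alpha(c-h)] \cup [c-\alpha(c-h),\, c]$. As long as all pairs involved are feasible, the following are legal.
\begin{description}
\item[(M1)] $U$ moves between two safe points.
\item[(M2)] $G_s$ slides while $u$ remains safe, or $G_s \cup U$ slides as one group.
\item[(M3)] $H_s$, for $s \geq 1$, moves between $s\eta$ and $c$, where $u$ is safe for both $(s-1,c)$ and $(s,c)$.
\end{description}
To see this, apply Claim~\ref{cl:stable}. For (M1) and (M2), take $h = s\eta$ and $w = |H_s|$. During a short move of $G$, let $c$ be a point holding at least half of $G$. For (M3), let $w$ be the larger of $|H_{s-1}|$ and the number of agents of $H_s$ at $s\eta$, and let $h$ be the corresponding point. The smaller of these two groups contributes at most $\eta w$ to the sum in the claim. By \eqref{eq:light}, the sum is always at most $3\eta wc$, plus an arbitrarily small term for a short move. The slack also allows us to displace slightly any agents at $c$ outside $G$.

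\subsection{The Coalition $U$ Pulls the Facility}

\begin{myclaim}\label{cl:unanimous}
If $(s,c)$ is feasible and $c \leq \kappa K$, then $g(s,c,c) = c$.
\end{myclaim}

\begin{proof}
When $G_s \cup U$ is at $L/2$, the optimal cost is at most $nK+1$. So the group has a facility within distance $L/4$. It can slide to its nearest facility, and then has cost $0$ at a point to the right of $c$. If the claim fails, Lemma~\ref{l:hole} gives a $q \in (c,L)$ that is a facility of $\vec{x}(s,q-\eps,q-\eps)$. By (M3), the sets $H_s, \ldots, H_1$ can jump to $q$, in this order. The result contradicts $(\dagger)$.
\qed\end{proof}

A \emph{stage} is a pair $(s,c)$ with $2/\eta \leq s \leq T$ and $\kappa s\eta \leq c \leq \kappa\min\{(s+1)\eta, K\}$. At a stage, $c > 2$ and $c/\kappa - \eta \leq s\eta \leq c/\kappa$. Hence all points of $[0,ac]$ are safe. Also, $bc$ is safe for $(r,c)$ for every $r \leq s$.

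\begin{myclaim}\label{cl:pull}
At every stage, $0 < g(s,c,bc) \leq bc$.
\end{myclaim}

\begin{proof}
Let $r \in \{0,s\}$. By Claim~\ref{cl:unanimous}, $U$ obtains a facility at $c$ by moving there. So its cost at $bc$ is at most $(1-b)c < bc$. Hence $0 < g(r,c,bc) \leq c$.

Suppose that $q = g(0,c,bc) > bc$. Let $U$ approach $q$ as far as $q-\eps$, and then let $G_0$ slide to $q$. These moves are legal, since $q > bc > 1$. They keep the facility at $q$, contrary to $(\dagger)$. So the agents at $c$ have cost at least $(1-b)c$ in $\vec{x}(0,c,bc)$.

Now move $H_1, \ldots, H_s$, in this order, from $c$ to their places in $\vec{x}(s,c,bc)$. By Lemma~\ref{l:moves}(a), the cost at $c$ does not decrease. As $g(s,c,bc) \leq c$, we get $g(s,c,bc) \leq bc$.
\qed\end{proof}

For a stage $(s,c)$, let
\[ \lambda(s,c) = \inf\{\, g(s,c,u) : u \mbox{ is safe and } g(s,c,u) > 0 \,\}. \]
By Claim~\ref{cl:pull}, $\lambda(s,c) \leq bc$. We can go from the stage $(2/\eta, 2\kappa)$ to the stage $(T,\kappa K)$ in finitely many steps of two kinds. In the first kind, $G_s$ makes a short move from $c$ to some $c' > c$ with $bc' < 2ac$. In the second, $c = \kappa(s+1)\eta$ and $H_{s+1}$ moves from $c$ to $(s+1)\eta$. In both kinds the movers start at $c$, and the move is legal if $U$ is at any point of $[0,ac]$.

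\begin{myclaim}\label{cl:monotone}
No such step increases $\lambda$.
\end{myclaim}

\begin{proof}
Suppose that a step increases it to $\lambda'$. Then $\lambda' < 2ac$, and before the step $U$ can obtain a facility at some $p \in (0,\lambda')$. Put $U$ at a point $u$ slightly to the right of $\lambda'/2$, so that $u \leq ac$ and
\[ d(u,p) < \lambda'-u < u. \]
Before the step, the cost of $U$ is at most $d(u,p)$, by (M1). So $0 < g < \lambda'$. After the step, the cost of $U$ is at most $\lambda'-u$. So $0 < g \leq \lambda'$, and the definition of $\lambda'$ gives $g = \lambda'$. For a short enough step, $\lambda' \leq bc' < c$, where $c' = c$ in a step of the second kind. Hence the movers have reduced the cost at $c$, contradicting Lemma~\ref{l:moves}(a).
\qed\end{proof}

\subsection{The Contradiction}

Let $c = \kappa K$. By Claim~\ref{cl:monotone}, $\lambda(T,c) \leq 2\kappa b$. So $p = g(T,c,u) \in (0,2\kappa)$ for some safe $u$. In particular, $p < K$.

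Let $U, H_1, \ldots, H_{T-1}$ jump to $p$. Then let $H_T$ slide from $K$ to $p$, which is its nearest facility. These moves are legal by Claim~\ref{cl:stable}, with $w = |H_T|/2$ and with $h$ a point holding at least half of $H_T$. Indeed, by \eqref{eq:light}, the sum in the claim is at most $4\eta wc$ plus an arbitrarily small term.

Next, let all agents of $G$ but one, say $j$, jump to $p$. Let $A$ be the set of free agents outside $H_0 \cup \{j\}$. They are now all at $p$, and $p$ is still a facility. By Observation~\ref{obs:stable}, these jumps are legal, and $A$ can then slide in $(0,p]$. Indeed, the clustering into $E$, the agents in $[0,p]$ and the agents at $c$ costs at most $2\kappa|H_0|+1$. Its clusters are at distance at least $\kappa(K-2) \geq 3\gamma\kappa|H_0|$.

When $A$ is at a point $t \in (0,1/L]$, the instance is well-separated and $[0,t]$ is served from $0$. So $A$ has positive cost there, and $p > 1/L$. By Lemma~\ref{l:hole}, some $q \in (1/L,p]$ is a facility when $A$ is at $q-\eps$. Finally, let $j$ jump to $q$. The result is well-separated and has a facility at $q$, with $U \subseteq A$ at $q-\eps$. This contradicts $(\dagger)$ and proves Lemma~\ref{l:core}. \qed

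\end{document}
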